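\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,euscript}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem_nonum}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\EuScript E}
\newcommand{\sS}{\mathcal S}
\newcommand{\proE}{\textup{pro-}\E}
\newcommand{\op}{\textup{op}}
\newcommand{\cof}{\textup{cof}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Nat}{Nat}

\title{A short proof of the classification of small linear functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chorny proved that a small linear functor from a stable combinatorial simplicial model category to pointed simplicial sets is, up to weak equivalence, a filtered colimit of functors represented by cofibrant objects. We give a short proof. The colimit is written down explicitly, with one term for each finite subcomplex of a cellular approximation, and the comparison map is checked on homotopy groups by a single lifting argument. The Quillen equivalence with the opposite of the pro-category follows.
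\end{abstract}

\maketitle

\section{Introduction}

The first layer of the Taylor tower of a homotopy functor is linear: it is reduced and turns homotopy pushouts into homotopy pullbacks. T.~Goodwillie, \cite{Goodwillie}, showed that a finitary linear functor of pointed spaces is determined by one spectrum. For functors that are merely small, B.~Chorny, \cite[Theorem~4.3]{Chorny}, found that the classifying object is a pro-object of the domain category, provided this category is stable. Our purpose is to give a direct proof of his theorem.

Let $\E$ be a stable combinatorial simplicial model category and $\sS$ the category of pointed simplicial sets. We write $\sS^\E$ for the category of small simplicial functors with the fibrant-projective model structure, and $R^X=\hom(X,-)$.

\begin{theorem_nonum}[\textbf{\ref{classification}}]
For every linear $F\in\sS^\E$ and every cellular approximation $\tilde F\to F$ there are a directed set $J$, a diagram $\{X_K\}_{K\in J}$ of cofibrant and fibrant objects of $\E$, and a weak equivalence
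\[
f\colon \tilde F\longrightarrow \colim_{K\in J}R^{X_K}.
\]
\end{theorem_nonum}

Here $J$ is the set of finite subcomplexes of $\tilde F$, and $X_K$ is a cofibrant replacement of the limit of the identity functor of $\E$ weighted by $K$. A linear functor preserves this finite limit up to homotopy. Consequently each inclusion $K\subset\tilde F$ extends, up to homotopy, over $R^{X_K}$, and these extensions invert $f$ on homotopy groups. They need not be compatible as $K$ varies, and this is why the proof is short.

The original argument, like its predecessor for spectral functors \cite{Chorny-spectral}, rearranges $\tilde F$ into countably many stages. It replaces each stage by a pro-representable functor up to a local equivalence, lifting and reindexing pro-objects at every step. A second route goes through $\infty$-categories. A left exact functor on a small finitely complete $\infty$-category is a filtered colimit of corepresentables, \cite[5.3.5.4]{Lurie}; one then has to pass to large domains, replace the indexing $\infty$-category by a poset, and rectify the diagram and the equivalence. See I.~Barnea, Y.~Harpaz and G.~Horel, \cite{BHH}, for the comparison of strict and $\infty$-categorical pro-objects, and E.~M.~Cherradi, \cite[Proposition~4.1]{Cherradi}, for such a rectification in fibration categories. The proof below needs no localization, reindexing, homotopy colimits or rectification, because the diagram $\{X_K\}$ and the map $f$ are strict from the start.

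The ingredients have precedents. Pro-objects indexed by the finite subcomplexes of a cell functor were used by G.~Arone and M.~Ching, \cite{Arone-Ching}, to model the duals of Goodwillie derivatives. The weighted limit $Z$ comes from \cite{Duality}. Proposition~\ref{finite} extends \cite[Lemma~4.2]{Chorny} from functors of the form $A\wedge R^X$ to all finite cellular functors. The map $f$ is the derived unit of an adjunction constructed in \cite{Chorny}, where its properties are deduced from the classification. Our contribution is to check directly that it is a weak equivalence. No result of these papers is assumed, apart from the existence of the fibrant-projective model structure and of its cellular approximations.

Section~\ref{preliminaries} fixes the conventions, Section~\ref{construction} constructs the objects $X_K$, and Section~\ref{proof} proves the theorem. The remainder is a supplement. In Section~\ref{Quillen} we deduce the formulation as a Quillen equivalence, using a lemma on pro-objects that is proved in the Appendix.

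\section{Preliminaries on cellular functors}\label{preliminaries}

Functors into $\sS$ and their natural transformations are enriched over $\sS$. Thus $F(0)=\ast$, and Yoneda's lemma reads $\hom(A\wedge R^X,F)=F(X)^A$ for $A\in\sS$. A functor is \emph{small} if it is a small weighted colimit of representable functors.

By \cite[Theorem~3.6]{Duality}, $\sS^\E$ is a simplicial model category in which a map is a weak equivalence or a fibration if it is one at every fibrant object of $\E$. This is the \emph{fibrant-projective} model structure. Its generating cofibrations are
\[
\partial\Delta^n_+\wedge R^X\longrightarrow\Delta^n_+\wedge R^X,\qquad n\geq0,\quad X\text{ fibrant}.
\]
A functor is \emph{cellular} if it is obtained from $\ast$ by a well-ordered sequence of pushouts along these maps, and \emph{finite cellular} if the sequence is finite. The small object argument gives every small functor $F$ a \emph{cellular approximation}, i.e., a weak equivalence $\tilde F\to F$ with $\tilde F$ cellular; see the proof of \cite[Lemma~3.17]{Duality}.

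Homotopy pushout and homotopy pullback squares coincide in $\E$. We call $F$ \emph{linear} if it takes homotopy pullback squares of fibrant objects to homotopy pullback squares. This includes all functors that are linear in the sense of \cite{Chorny}, and the condition is invariant under weak equivalences in $\sS^\E$. We need two standard observations.
\begin{enumerate}
\item[(L1)] A linear functor preserves weak equivalences $w$ between fibrant objects. To see this, apply it to the square whose initial two maps are $w$ and whose other two maps are identities.
\item[(L2)] A filtered colimit of functors $R^X$ with $X$ cofibrant is fibrant and linear. Indeed, each $R^X$ is a right Quillen functor, and filtered colimits of simplicial sets preserve Kan complexes and homotopy pullback squares.
\end{enumerate}

The following is the usual fact about finite subcomplexes, cf.\ \cite[Section~5]{Arone-Ching}.

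\begin{lemma}\label{subcomplexes}
A cellular functor $C$ is the union of a directed set $J$ of finite cellular subfunctors.
\end{lemma}

\begin{proof}
Let $e_\alpha\colon\Delta^{n_\alpha}_+\wedge R^{E_\alpha}\to C$ be the cells, in order. Colimits are computed objectwise and the generating cofibrations are objectwise injective. So $e_\alpha$ is attached to the subfunctor $C_\alpha=\bigcup_{\beta<\alpha}\im e_\beta$, and it maps the simplices outside its boundary injectively into the complement of $C_\alpha$. (An empty union is $\ast$.)

Call a finite set $S$ of indices \emph{closed} if, for each $\alpha\in S$, the boundary of $e_\alpha$ lands in $\bigcup_{\beta\in S,\,\beta<\alpha}\im e_\beta$. Then $\bigcup_{\alpha\in S}\im e_\alpha$ is finite cellular, its cells being attached in increasing order. These subfunctors form a directed set $J$, since finite unions of closed sets are closed.

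They exhaust $C$, because every $\alpha$ is the largest element of a closed set. Indeed, by Yoneda's lemma the attaching map of $e_\alpha$ is a map $\partial\Delta^{n_\alpha}\to C_\alpha(E_\alpha)$, so it lands in the union of finitely many $\im e_\beta$ with $\beta<\alpha$. By induction these $\beta$ lie in a closed set $S$ of indices smaller than $\alpha$, and $S\cup\{\alpha\}$ is closed.
\end{proof}

\section{Construction of the representing objects}\label{construction}

For a finite cellular functor $K$, define $ZK\in\E$ by the isomorphism
\[
\hom(T,ZK)\cong\hom(K,R^T),\qquad\text{natural in }T\in\E,
\]
and let $\varepsilon_K\colon K\to R^{ZK}$ correspond to the identity of $ZK$. This object exists. We have $Z(\ast)=0$ and $Z(A\wedge R^X)=X^A$, and $Z$ turns the pushout on the left into the pullback on the right:
\begin{equation}\label{squares}
\vcenter{\xymatrix{
\partial\Delta^n_+\wedge R^X\ar[r]\ar[d] & K\ar[d]\\
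\Delta^n_+\wedge R^X\ar[r] & L
}}
\qquad\qquad
\vcenter{\xymatrix{
ZL\ar[r]\ar[d] & X^{\Delta^n_+}\ar@{->>}[d]\\
ZK\ar[r] & X^{\partial\Delta^n_+}.
}}
\end{equation}
As $X$ is fibrant, the marked map is a fibration between fibrant objects. By induction every $ZK$ is fibrant, and the right square is a homotopy pullback of fibrant objects.

Fix a functorial trivial fibration $E_\cof\to E$ in $\E$ with $E_\cof$ cofibrant, and put
\[
X_K=(ZK)_\cof,\qquad \eta_K\colon K\xrightarrow{\ \varepsilon_K\ }R^{ZK}\longrightarrow R^{X_K}.
\]
The object $X_K$ is cofibrant and fibrant. It is a contravariant functor of $K$, and $\varepsilon_K$ and $\eta_K$ are natural in $K$.

\begin{proposition}\label{finite}
If $K$ is finite cellular and $V$ is fibrant and linear, then
$\eta_K^*\colon\hom(R^{X_K},V)\to\hom(K,V)$ is a weak equivalence.
\end{proposition}

\begin{proof}
The map is the composite $V(X_K)\to V(ZK)\xrightarrow{\varepsilon_K^*}\hom(K,V)$, whose first factor is a weak equivalence by (L1). Call $K$ \emph{good} if $\varepsilon_K^*$ is a weak equivalence.

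The functors $\ast$ and $R^X$, for $X$ fibrant, are good, as $\varepsilon^*$ is then an isomorphism. So is $\Delta^n_+\wedge R^X$, because its projection to $R^X$ induces weak equivalences $V(X)\to V(X^{\Delta^n_+})$ and $V(X)\to V(X)^{\Delta^n_+}$.

In general we use induction on the largest dimension of a cell and, for fixed dimension, on the number of cells. Let (\ref{squares}) describe the last cell of $L$. Then $K$ is good by induction, and so is $\partial\Delta^n_+\wedge R^X$, whose cells have dimension less than $n$. Applying $V$ to the right square gives a homotopy pullback, by linearity. Applying $\hom(-,V)$ to the left square gives a pullback along the Kan fibration $V(X)^{\Delta^n_+}\to V(X)^{\partial\Delta^n_+}$, hence also a homotopy pullback. The map $\varepsilon^*$ between these two squares is a weak equivalence at the three corners forming the cospan, and therefore at the fourth. Thus $L$ is good.
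\end{proof}

\section{Proof of the classification}\label{proof}

\begin{theorem}\label{classification}
Let $F\in\sS^\E$ be linear and let $\tilde F\to F$ be any cellular approximation. Write $\tilde F=\colim_{K\in J}K$ as in Lemma~\ref{subcomplexes}. Then
\[
f=\colim_{K\in J}\eta_K\colon\ \tilde F\longrightarrow G=\colim_{K\in J}R^{X_K}
\]
is a weak equivalence in the fibrant-projective model structure.
\end{theorem}

\begin{proof}
Factor $f$ as a weak equivalence $u\colon\tilde F\to W$ followed by a fibration $p\colon W\to G$. The functor $G$ is fibrant and linear by (L2). So is $W$, which fibers over $G$ and is weakly equivalent to $F$.

Given $K\in J$, factor $\eta_K$ as a cofibration $m\colon K\to M$ followed by a weak equivalence $t\colon M\to R^{X_K}$. We claim that there is a lift $r$ in the diagram
\[
\xymatrix{
K\ar[r]^{i_K}\ar[d]_m & \tilde F\ar[r]^u_\sim & W\ar@{->>}[d]^p\\
M\ar[r]_-t^-\sim\ar@{-->}[urr]^(.35)r & R^{X_K}\ar[r]_-{j_K} & G,
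}
\]
where $i_K$ and $j_K$ are the canonical maps to the colimits. Both $M$ and $R^{X_K}$ are cofibrant, so $\hom(t,V)$ is a weak equivalence for every fibrant $V$. By Proposition~\ref{finite}, the fibration $\hom(m,V)$ is therefore trivial for $V=W$ and for $V=G$. By `2-out-of-3', the fibration
\[
\hom(M,W)\longrightarrow\hom(K,W)\times_{\hom(K,G)}\hom(M,G)
\]
is trivial as well. It is thus surjective on vertices, which proves the claim.

Now fix a fibrant $Y\in\E$, a vertex $c\in\tilde F(Y)$ and $n\geq0$. Restrict to the cofinal set of $K$ with $c\in K(Y)$. Evaluate the diagram at $Y$ and apply $\pi_n$, based at the images of $c$. The map
\[
\rho_K=u_*^{-1}r_*t_*^{-1}\colon\ \pi_nR^{X_K}(Y)\longrightarrow\pi_n\tilde F(Y)
\]
satisfies
\[
f_*\,\rho_K=(j_K)_*\qquad\text{and}\qquad\rho_K\,(\eta_K)_*=(i_K)_*.
\]
Recall that $\pi_n$ commutes with filtered colimits. Every element of $\pi_nG(Y)$ lies in the image of some $(j_K)_*$, so the first equation shows that $f_*$ is surjective. If $f_*a=f_*b$, then for large enough $K$ the elements $a,b$ come from elements of $\pi_nK(Y)$ with the same image under $(\eta_K)_*$, so the second equation gives $a=b$. Hence $f(Y)$ is a weak equivalence.
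\end{proof}

\begin{remark}
Properness of $\E$ was not used, and stability served only to restate linearity in terms of pullbacks. The theorem therefore holds, with the same proof, for any pointed combinatorial simplicial model category and any small functor that preserves homotopy pullbacks of fibrant objects.
\end{remark}

\section{The classification as a Quillen equivalence}\label{Quillen}

From now on $\E$ is also proper, so that $\proE$ carries the strict model structure. We use the following facts from \cite[4.13--4.15 and 5.5]{Isaksen}. The weak equivalences, cofibrations and trivial cofibrations are the maps isomorphic to levelwise such maps. Trivial fibrations of $\E$, viewed as maps of constant pro-objects, are trivial fibrations. A map is a trivial cofibration if and only if it has the left lifting property with respect to all fibrations of $\E$.

Let $P\colon(\proE)^\op\to\sS^\E$ be the functor $P\{Y_i\}=\colim_iR^{Y_i}$. The \emph{linear model structure} on $\sS^\E$ is the left Bousfield localization of the fibrant-projective structure whose fibrant objects are the fibrant linear functors. It is constructed in \cite[Theorem~3.7]{Chorny} when all objects of $\E$ are cofibrant. We neither use nor reprove that construction; part (2) below, which recovers \cite[Theorem~5.1]{Chorny}, applies whenever the localization exists.

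\begin{theorem}\label{equivalence}
The functor $P$ is right Quillen, with a left adjoint $O$. Moreover:
\begin{enumerate}
\item its derived functor $\mathbf RP$ is an equivalence from $\Ho(\proE)^\op$ to the full subcategory of linear functors in $\Ho(\sS^\E)$;
\item if the linear model structure exists, then $(O,P)$ is a Quillen equivalence between it and $(\proE)^\op$.
\end{enumerate}
\end{theorem}

We first recall the adjunction of \cite[Section~2]{Chorny}, with a proof, and identify its derived unit.

\begin{lemma}\label{unit}
The functor $P$ has a left adjoint $O$, and $(O,P)$ is a Quillen pair for the fibrant-projective model structure. Its derived unit at a cellular functor $C=\colim_{K\in J}K$ is $\colim_K\eta_K\colon C\to\colim_KR^{X_K}$.
\end{lemma}

\begin{proof}
Let $K$ be finite cellular, or let $K=\Delta^n_+\wedge R^X$ and $ZK=X^{\Delta^n_+}$ with $X$ arbitrary. By Yoneda's lemma the set $\Nat(K,-)$ of natural transformations commutes with filtered colimits, so
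\[
\Nat(K,P\{Y_i\})\cong\colim_i\E(Y_i,ZK)=\proE(\{Y_i\},ZK).
\]
Thus $O$ is defined at $K$, with value $ZK$ and unit $\varepsilon_K$. Every small functor is built from the functors $\Delta^n_+\wedge R^X$ by small colimits, and $\proE$ is complete, so $O$ is defined everywhere. At a fibrant object, $P$ turns a levelwise (trivial) cofibration into a filtered colimit of (trivial) Kan fibrations. Hence $P$ is right Quillen.

Finally, $OC$ is the limit in $\proE$ of the constant objects $ZK$, namely $\{ZK\}_{K\in J}$, and the unit is $\colim_K\varepsilon_K$. The map $\{X_K\}\to\{ZK\}$ is a cofibrant replacement in $\proE$, which gives the stated derived unit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equivalence}]
We have $\mathbf RP\{Y_i\}\cong P\{(Y_i)_\cof\}$, which is linear by (L2). So the derived adjunction restricts to the full subcategory of linear functors. There its unit is invertible, by Theorem~\ref{classification} and Lemma~\ref{unit}. By the triangle identity $\mathbf RP$ inverts the counit, and by Lemma~\ref{conservative} the counit is then invertible too. This proves (1).

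For (2), note that $P$ sends cofibrant pro-objects to fibrant linear functors. Localization changes neither the trivial fibrations nor the fibrations between local objects, \cite[3.3.16]{Hirschhorn}. An adjunction is Quillen as soon as its right adjoint preserves trivial fibrations and fibrations between fibrant objects, \cite[8.5.4]{Hirschhorn}. (Neither fact needs functorial factorizations.) So $(O,P)$ remains a Quillen pair. The homotopy category of the localization is equivalent to the full subcategory of linear functors, and under this equivalence the right derived functor of $P$ is the one in (1).
\end{proof}

\appendix

\section{Detecting weak equivalences of pro-objects}

\begin{lemma}\label{conservative}
Let $g\colon X\to Y$ be a map between cofibrant objects of $\proE$. If $Pg$ is a weak equivalence, then so is $g$.
\end{lemma}

\begin{proof}
Factor $g$ as a cofibration followed by a trivial fibration. Since $P$ preserves weak equivalences between cofibrant pro-objects, we may assume that $g$ is a cofibration, and indeed a levelwise one. Then $Pg$ is a trivial fibration. It suffices to show that $g$ has the left lifting property with respect to every fibration $q\colon E\to B$ of $\E$.

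Suppose first that $B$ is fibrant. The map
\[
PY(E)\longrightarrow PX(E)\times_{PX(B)}PY(B)
\]
is a filtered colimit of Kan fibrations. It is a weak equivalence by `2-out-of-3', since $Pg$ is a trivial fibration at $E$ and at $B$. So it is surjective on vertices, which is the required lifting property.

In general, choose a weak equivalence $B\to B'$ with $B'$ fibrant, and factor $E\to B'$ as a weak equivalence $E\to E'$ followed by a fibration $E'\to B'$. By right properness $E\to B\times_{B'}E'$ is a weak equivalence. Factor it as a trivial cofibration $E\to E''$ followed by a trivial fibration. The composite $E''\to B\times_{B'}E'\to B$ has the right lifting property with respect to $g$, being a trivial fibration followed by a base change of $E'\to B'$. The fibration $q$ lifts against $E\to E''$, so it is a retract of this composite and has the same property.
\end{proof}

\begin{thebibliography}{99}

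\bibitem{Arone-Ching}
G.~Arone and M.~Ching.
\emph{Operads and chain rules for the calculus of functors}.
Ast\'erisque 338, 2011. arXiv:0902.0399.

\bibitem{BHH}
I.~Barnea, Y.~Harpaz, and G.~Horel.
Pro-categories in homotopy theory.
\emph{Algebr. Geom. Topol.}, 17(1):567--643, 2017.

\bibitem{Duality}
G.~Biedermann and B.~Chorny.
Duality and small functors.
\emph{Algebr. Geom. Topol.}, 15(5):2609--2657, 2015. Numbering as in arXiv:1210.0723.

\bibitem{Cherradi}
E.~M. Cherradi.
Flat functors in the context of fibration categories.
arXiv:2602.17347, 2026.

\bibitem{Chorny-spectral}
B.~Chorny.
A classification of small homotopy functors from spectra to spectra.
arXiv:1303.7108, 2013.

\bibitem{Chorny}
B.~Chorny.
A classification of small linear functors.
arXiv:1409.8525, 2014.

\bibitem{Goodwillie}
T.~G. Goodwillie.
Calculus III: Taylor series.
\emph{Geom. Topol.}, 7:645--711, 2003.

\bibitem{Hirschhorn}
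P.~S. Hirschhorn.
\emph{Model categories and their localizations}.
Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem{Isaksen}
D.~C. Isaksen.
Strict model structures for pro-categories.
In \emph{Categorical decomposition techniques in algebraic topology}, Progr. Math. 215, Birkh\"auser, 2004. arXiv:math/0108189.

\bibitem{Lurie}
J.~Lurie.
\emph{Higher topos theory}.
Ann. of Math. Stud. 170, Princeton University Press, 2009.

\end{thebibliography}

\end{document}
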